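# Scales for arbitrary mouse operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr M$ be a Turing invariant mouse operator, and let $\Gamma_{\mathscr M}$ be the pointclass given by $\Sigma_1$ truth in the mice $\mathscr M(x)$. Schlutzenberg's construction of mouse scales applies when $\mathscr M$ is closed, upward and downward, under a certain background construction. We remove the closure assumptions. Assuming determinacy and the existence of a mouse beyond $\mathscr M$, we show that $\Gamma_{\mathscr M}$ has the scale property relative to a cone of reals. Under large cardinals this covers every mouse operator of $L(\mathbb R)$. In this generality neither determinacy nor the real parameter can be omitted. The lightface statement fails even for an admissible operator whose pointclass is closed under recursive substitution.

## 1 Introduction

Suppose that a set $A\subseteq\mathbb R^2$ is given by a definition, and that we want a definable way to pick a point from each nonempty section. The usual method is to represent $A$ as the projection of a tree on ordinals and take leftmost branches. A scale on $A$ supplies such a tree. A pointclass has the scale property when each of its sets carries a scale which is itself in the pointclass. This holds for $\Pi^1_1$ and $\Sigma^1_2$, and under determinacy for $\Pi^1_{2n+1}$ and $\Sigma^1_{2n+2}$ [4]. Mice give a much finer hierarchy of pointclasses.

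**1.1 Definition.** A *mouse operator* assigns to each real $x$ a passive $x$-premouse $\mathscr M(x)$ such that:

- $\mathscr M(x)$ is the union of those of its proper segments which are $\omega$-mice;
- if $x\equiv_T y$, then $\mathscr M(x)$ is $\mathscr M(y)$ reorganized over $x$.

For a real $r$, let $\Gamma^r_{\mathscr M}$ consist of the sets $\{x\mid \mathscr M(r\oplus x)\models\psi\}$, where $\psi$ is a $\Sigma_1$ sentence. Write $\Gamma_{\mathscr M}$ for the version without $r$. ⊣

If $\Gamma_{\mathscr M}$ is closed under recursive substitution, then $\Gamma^r_{\mathscr M}$ is its usual relativization to $r$.

The first main theorem of Schlutzenberg's paper [8] states that $\Gamma_{\mathscr M}$ has the scale property when $\mathscr M$ is *$1$-$\mathbb C$-closed*. This requires the mice of $\mathscr M$ to be rebuilt by a particular background construction $\mathbb C$ inside other mice of $\mathscr M$, and requires $\mathbb C$ to produce no further $\Sigma_1$ facts. The condition is restrictive, since $\mathbb C$ needs strong background extenders. For example, it fails for $x\mapsto L[U,x]|\omega_1^{L[U,x]}$, and for the operator $x\mapsto L_{\omega_1^x}[x]$ which defines $\Pi^1_1$.

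We show that no closure is needed on a cone. Our mouse existence hypothesis is that some $\omega$-mouse $P$ with a Woodin cardinal *bounds* the values of $\mathscr M$. Roughly, none of their segments is a generic extension of an iterate of $P$ at its least Woodin cardinal (Definition 2.7). Thus $M_{n+1}^\#$ bounds all $n$-small mice, and $M_\omega^\#$ bounds all $\omega$-small mice. An $\omega$-mouse with a superstrong top extender bounds all mice without superstrong extenders.

**1.2 Theorem** (ZF + DC). *Let $\mathscr M$ be a mouse operator. Let $P$ be an $\omega$-mouse with a Woodin cardinal which bounds $\mathscr M(x)$ for a cone of $x$, and let $\Sigma$ be its strategy on countable stacks. Suppose that the sets of reals in $L(\Sigma,\mathscr M,\mathbb R)$ are determined. Then for a cone of $r$, the pointclass $\Gamma^r_{\mathscr M}$ is closed under recursive substitution and has the scale property.*

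**1.3 Corollary** (ZFC). *If there is a proper class of Woodin cardinals, then this conclusion holds for every mouse operator in $L(\mathbb R)$ with $\omega$-small values.*

One would like the same theorem without the parameter and without determinacy. Both improvements are false.

**1.4 Theorem.**

1. *Suppose $\omega_2^L$ is countable. There is a mouse operator $\mathscr M$ with admissible values such that $\Gamma_{\mathscr M}$ is closed under recursive substitution but does not have the scale property.*
2. (ZFC) *There is a mouse operator $\mathscr M$ such that no $\Gamma^r_{\mathscr M}$ has the prewellordering property.*

*In both parts, each $\mathscr M(x)$ is a level of $L[x]$.*

For $1$-$\mathbb C$-closed operators, the statement in [8] is lightface and uses neither determinacy nor a bounding mouse, so Theorem 1.2 does not imply it. We also do not treat the second family of pointclasses in [8], those of exactly reconstructing operators. The draft [8] proves lower semicontinuity only in a special case, and our argument does not depend on it.

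The idea is as follows. An $\omega$-mouse with an uncountable cardinal, over a real computing $P$, is a generic extension of a segment of an iterate of $P$, which we call a *ground*. Grounds can be compared even when they come from mice over different reals. This gives norms, and the Dodd–Jensen lemma gives their lower semicontinuity. The difficulty is to compute the comparisons within $\Gamma^r_{\mathscr M}$. We choose grounds which are least in the mouse order and use them to assign an ordinal rank to each $\omega$-mouse. A mouse over $u$ then computes all comparisons between mice of no greater rank over reals $\le_T u$ (Theorem 4.4). Determinacy is used once, to obtain enough rank in $\mathscr M$ and a first-order description of where $\mathscr M$ stops.

Several ingredients come from earlier work. Scales from mice go back to Martin and Solovay [2], and a general construction was announced by Neeman (see [8, 11]). Steel [12] proved the scale property for $\Sigma_1$ over mice built over $\mathbb R$. Norms from directed systems of mice appear in work of Woodin, Steel, Hjorth and Sargsyan; see [1, 6]. Genericity iterations guided by P-constructions are due to Schindler and Steel [7], and we interleave linear iterations much as Schlutzenberg does in [10]. The limit model is formed as in [8]. The game in Lemma 5.1 is Martin's.

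### 1.1 Background: the scale property

A sequence $\langle\varphi_n\rangle$ of ordinal valued functions on $A$ is a *scale* if the following holds. Whenever $x_m\in A$, $x_m\to x$, and each $\varphi_n(x_m)$ is eventually constant with value $\lambda_n$, we have $x\in A$ and $\varphi_n(x)\le\lambda_n$ for all $n$.

Put $\varphi_n(y)=\infty$ for $y\notin A$. The scale is a *$\Gamma$-scale* if the relations
$$x\le_n^*y\iff x\in A\wedge\varphi_n(x)\le\varphi_n(y),\qquad x<_n^*y\iff \varphi_n(x)<\varphi_n(y)$$
of $(n,x,y)$ are in $\Gamma$. We identify points of product spaces with reals coding them.

### 1.2 Notation

We work in ZF + DC. Premice are Mitchell–Steel indexed [3, 13], with superstrong extenders allowed as in [9]. We write $M|\alpha$ for the segment of $M$ of height $\alpha$, $M\|\alpha$ for its passive version, and $\mathcal J(M)$ for the next level above $M$. Our $\Sigma_1$ sentences are in the language of passive premice with a name for the base real, so they persist upward under $\trianglelefteq$.

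Woodinness always means Woodinness as witnessed by the extender sequence. A premouse is *small* if it has no Woodin cardinal, and otherwise $\delta^M$ is its least Woodin cardinal. An extender $E$ on the sequence of $M$ is small if $M|\mathrm{lh}(E)$ is. Iteration trees are normal, and a tree is small if all its extenders are. A *drop* is a drop in model.

## 2 Projecting mice

### 2.1 $\omega$-mice

An *$\omega$-premouse* is a sound premouse projecting to $\omega$, and an *$\omega$-mouse* is an $(\omega,\omega_1+1)$-iterable one. We count the base level $(V_\omega,x)$ as an $\omega$-mouse. The $\omega$-mice over a given real are wellordered by $\trianglelefteq$. Each is pointwise definable, so it is coded by its theory.

**2.1 Definition.** A *block* is an $\omega$-premouse $W$ with an uncountable cardinal. We write $\eta^W=\omega_1^W$ and $W^-=W|\eta^W$. ⊣

Then $W^-\models\mathrm{ZFC}^-+V=\mathrm{HC}$, and $\eta^W$ is a strong cutpoint of $W$. An $\omega$-premouse which is not a block is the base level, or is $\mathcal J(\bar M)$ for an $\omega$-premouse $\bar M$, or is the union of its proper segments which project to $\omega$.

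A nontrivial tree on an $\omega$-premouse $M$ is a tree above $\eta^W$ on some block $W\trianglelefteq M$. Hence

$$M\text{ is an }\omega\text{-mouse}\iff\text{each block }W\trianglelefteq M\text{ is iterable above }\eta^W.\tag{1}$$

Let $X^W\subseteq\eta^W$ code the base real and extender sequence of $W^-$, level by level. We fix the coding so that whenever $W|\gamma\preccurlyeq_2W^-$, the structures $W|\gamma$ and $(J_\gamma[X^W],X^W\cap\gamma)$ have the same universe and are uniformly interdefinable.

### 2.2 Q-structures

Until the end of §5, fix a non-small $\omega$-mouse $P$. It is iterable for countable stacks [9, Corollary 9.4].

**2.2 Definition.** Let $B$ be a small premouse of height $\delta$ with no largest cardinal. A *Q-structure* for $B$ is a $\delta$-sound $Q\trianglerighteq B$ such that:

- either $Q=B$ or $\delta$ is Woodin in $Q$;
- either $\rho_\omega^Q<\delta$ or $\delta$ is not Woodin in $\mathcal J(Q)$.

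A *Q-mouse* is a sound non-small premouse $N$, over the base real of $P$, such that $\rho_\omega^N=\delta^N$ and $\mathcal J(N)$ is small and $(0,\omega_1,\omega_1+1)^*$-iterable. (This differs slightly from the usage in [8].) ⊣

The following are standard consequences of comparison and branch uniqueness [13, §6].

**2.3 Fact.** Let $B,\delta$ be as above.

1. The ordinal $\delta$ is a strong cutpoint of any Q-structure for $B$. So at most one of them is iterable above $\delta$, and we call it $Q(B)$. Suppose it exists. If $N\triangleright B$ is $\delta$-sound, projects to $\delta$ or below, is iterable above $\delta$, and has $\delta$ Woodin, then $N\trianglelefteq Q(B)$.
2. On a small tree $\mathcal T$ on $P$, or on $\mathcal J(N)$ for a Q-mouse $N$, every iteration strategy chooses the unique cofinal wellfounded branch $b$ with $Q(M(\mathcal T))\trianglelefteq M^{\mathcal T}_b$. We call small trees formed in this way *correct*.
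3. Suppose $R$ is the last model of a correct tree whose extenders have indices below $\delta$, and $B=R|\delta$. Then $Q(B)\trianglelefteq R$.

It follows that least disagreements between such iterates are small. Indeed, suppose the common part had a least Woodin cardinal $\delta$. By (3), all the models would agree through the Q-structure at $\delta$, and so through the supposed disagreement.

We say that a correct tree $\mathcal T$ on $\mathcal J(N)$ *iterates $N$ onto $Q$* if its main branch does not drop and its last model is $\mathcal J(Q)$. Then $Q$ is a Q-mouse and $i^{\mathcal T}\restriction N:N\to Q$ is elementary.

**2.4 Lemma.** *There are ordinals $\|N,\alpha\|$, for Q-mice $N$ and $\alpha\in\mathrm{OR}^N$, with the following properties, where $|N|=\|N,0\|$.*

1. *$\|N,\alpha\|$ is strictly increasing in $\alpha$, and if $|N|<|N'|$ then $\|N,\alpha\|<|N'|$.*
2. *If $N'$ is a Q-mouse and $\pi:N\to N'$ is elementary, then $N$ is a Q-mouse and $\|N,\alpha\|\le\|N',\pi(\alpha)\|$.*
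3. *Let $Q$ be a Q-mouse and $\mathcal T$ a correct tree on $\mathcal J(N)$ whose last model extends $\mathcal J(Q)$. Then $|Q|\le|N|$. Equality holds iff $\mathcal T$ iterates $N$ onto $Q$, and then $\|N,\alpha\|=\|Q,i^{\mathcal T}(\alpha)\|$.*
4. *Countably many Q-mice with the same value of $|N|$ iterate onto a common Q-mouse.*

*Proof.* This is the usual mouse order. Order the pairs $(N,\alpha)$ first by the outcome of comparing the $\mathcal J(N)$, and then by the images of the ordinals. These comparisons use small trees, on which all strategies agree. So the weak Dodd–Jensen lemma [5], applied with arbitrary enumerations, gives the full Dodd–Jensen property for them. That is, iteration maps are pointwise least, and $\mathcal J(N)$ embeds neither into a proper segment of an iterate nor into a segment of a dropping iterate.

An elementary map $N\to N'$ extends to a $0$-embedding $\mathcal J(N)\to\mathcal J(N')$, and iterability pulls back along it. The standard arguments now show that the order is a prewellorder which does not depend on the coiteration used, and that its rank function has properties (1)–(4). ∎

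We will need to recover branches from Q-structures by first-order means. Schlutzenberg proves a result of this kind in [10, Lemma 2.1]. The following version is convenient here, and its proof is the Martin–Steel zipper argument.

Say that an extender $E$ with critical point $\kappa$ *coheres with* $A$ if $i_E(A\cap\kappa)\cap\nu(E)=A\cap\nu(E)$.

**2.5 Lemma.** *Let $\mathcal T$ be correct of limit length, with correct branch $b$. Let $B=M(\mathcal T)$, and suppose $Q(B)\triangleleft M^{\mathcal T}_b$. Let $A\in\mathcal J(Q(B))$ witness that $\delta(\mathcal T)$ is not Woodin. Then $b$ is the unique cofinal branch whose extenders eventually cohere with $A$. Moreover, $b$ is first-order definable from $A$, the tree order and extenders of $\mathcal T$, and an ordinal.*

*Proof.* Write $E_\alpha,\kappa_\alpha,\nu_\alpha$ for the extenders of $\mathcal T$, their critical points and their natural lengths. Choose $\beta_0\in b$ beyond all drops, with $A$ in the range of $i_{\beta_0b}$. Every later extender on $b$ coheres with $A$.

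For inaccessibles $\kappa<\lambda$ of $B$, write $\kappa\to\lambda$ if some $G$ on the sequence of $B$ has critical point $\kappa$, has $\nu(G)=\lambda$, and coheres with $A$. By the initial segment condition, $\kappa_\alpha\to\lambda$ whenever $E_\alpha$ coheres with $A$ and $\kappa_\alpha<\lambda<\nu_\alpha$. The relation is transitive: if $G$ witnesses $\kappa\to\mu$ and $F$ witnesses $\mu\to\lambda$, then $i_F(G)\restriction\lambda$ witnesses $\kappa\to\lambda$. By the choice of $A$, each set $\{\lambda\mid\kappa\to\lambda\}$ is bounded in $\delta(\mathcal T)$.

Let $c$ be another branch, either cofinal or of the form $[0,\gamma]_{\mathcal T}$. Suppose that $c$ reaches beyond $\beta^*$, that $b\cap c\subseteq\beta^*+1$, and that all $E_\alpha$ with $\alpha\ge\beta^*$ used on $b$ or $c$ cohere with $A$. Let $\kappa,\kappa'$ be the critical points of the first such extenders on $b$ and $c$.

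Take $\alpha+1\in b$ with $\alpha<\sup c$ and with predecessor $\beta>\beta^*$. Branches are closed, so the least element of $c$ above $\beta$ is some $\alpha'+1$, with predecessor $\beta'<\beta$. Then
$$\kappa_{\alpha'}<\nu_{\beta'}\le\kappa_\alpha<\nu_\beta\le\nu_{\alpha'},$$
so $\kappa_{\alpha'}\to\kappa_\alpha$. Repeat this, alternating between the branches, until the predecessor is at most $\beta^*$. We get $\kappa\to\kappa_\alpha$ or $\kappa'\to\kappa_\alpha$. So $\sup c$ has a bound below $\mathrm{lh}(\mathcal T)$ which depends only on $\kappa,\kappa',\beta^*$.

This gives uniqueness. It also shows that a node $\beta\ge_{\mathcal T}\beta_0$ lies on $b$ iff, for unboundedly many $\gamma\ge_{\mathcal T}\beta$, all extenders along $(\beta_0,\gamma]_{\mathcal T}$ cohere with $A$. ∎

### 2.3 P-construction

We use Woodin's extender algebra with $\delta$ generators, with axioms induced by extenders $E$ such that $\nu(E)$ is a cardinal. For the following, see [13, §7.2], [7, §1] and [12].

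**2.6 Fact.** Let $Q$ be a non-small premouse, $\delta=\delta^Q$, and let $X\subseteq\delta$ satisfy the extender algebra axioms of $Q|\delta$. Then $X$ is generic over $Q$, and $\delta$ is regular in $Q[X]$.

Suppose also that $W$ is a block, $\eta^W=\delta$, $X=X^W$, and $Q|\delta$ is definable from parameters over $W^-$. Then $Q[X]$, with the canonical extensions of the extenders above $\delta$, is a premouse extending $W^-$. One recovers $Q$ from $Q[X]$ and $Q|\delta$, uniformly and level by level, by restricting these extenders. If $Q$ is $\delta$-sound and projects to $\delta$ or below, then the same holds of $Q[X]$, and $Q$ is iterable above $\delta$ iff $Q[X]$ is.

**2.7 Definition.** A block $W$ *absorbs* $Q$ if all the hypotheses of Fact 2.6 hold and $Q[X^W]\trianglelefteq W$. We say that $P$ *bounds* a premouse $S$ if no block $W\trianglelefteq S$ absorbs the last model of a correct tree on $P$ whose main branch does not drop. ⊣

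Let $W$ be an iterable block. Anything it absorbs is iterable above $\eta^W$. Conversely, comparison above $\eta^W$ gives:

> (2) Suppose $B$ has height $\eta^W$ and is definable over $W^-$, that $X^W$ satisfies its axioms, and that $Q(B)$ exists and is not $B$. Then $W$ absorbs $Q(B)$.

Here $W\triangleleft Q(B)[X^W]$ is impossible, since $W$ projects to $\omega$ and $\eta^W$ is regular in $Q(B)[X^W]$.

## 3 Comparison inside a block

In §§3–4, the $\omega$-premice other than $P$ are over reals which compute a code for $P$.

**3.1 Definition.** A *ground* of a block $W$ is a sound premouse $N$ such that:

- $W$ absorbs $N$, and $N[X^W]=W$;
- $\rho_\omega^N=\eta^W$, and $\mathcal J(N)$ is small;
- $N|\eta^W=M(\mathcal T)$ for a small tree $\mathcal T$ on $P$ of length $\eta^W$, definable from parameters over $W^-$;
- for each limit $\lambda<\eta^W$, some proper segment of $M^{\mathcal T}_\lambda$ is a Q-structure for $M(\mathcal T\restriction\lambda)$ which either equals $M(\mathcal T\restriction\lambda)$ or is absorbed by a block $\triangleleft W$. ⊣

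Grounds of $W$ are definable over $W$. The definition does not mention iterability, and it is absolute to $\mathcal J(\mathcal J(W))$.

If $W$ is iterable, then its grounds are Q-mice. For $\mathcal T$ is then correct, and $N=Q(M(\mathcal T))$. If $b$ is the correct branch, then $M^{\mathcal T}_b$ projects below $\eta^W$. So $N\ne M^{\mathcal T}_b$, and hence $\mathcal J(N)\trianglelefteq M_b^{\mathcal T}$.

Write $U^+=\mathcal J_k(U)$, where $k<\omega$ is a fixed number, large enough for the finitely many operations used below.

**3.2 Lemma.** *Let $U$ be an iterable block which $P$ bounds. Then $U$ has a ground.*

*Moreover, for $i=0,1$, let $N_i$ be a ground of an iterable block $W_i$ such that $W_i^-$ is definable from parameters over $U^-$. Then there are a Q-mouse $Q$ and correct trees $\mathcal T_i$ on $\mathcal J(N_i)$, whose last models extend $\mathcal J(Q)$, such that one of the following holds.*

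- *(a) $Q$ is absorbed by a block $\triangleleft U$, and for some $i$ we have $W_i,\mathcal T_i\in U^-$ and $\mathcal T_i$ iterates $N_i$ onto $Q$.*
- *(b) $Q$ is a ground of $U$.*

*The structure $Q$, and each map $i^{\mathcal T_i}\restriction\delta^{N_i}$ which exists and has range in $\delta^Q$, are definable from parameters over $U$. They are uniformly definable from the data over $U^+$. For $W_0,W_1\in U^-$, whether (a) holds, and the output when it does, are uniformly definable over $U^-$.*

*Proof.* Put $\eta=\eta^U$ and $X=X^U$. We compare the three *sides* $P,\mathcal J(N_0),\mathcal J(N_1)$ while making $X$ generic. For the first assertion, use the side $P$ alone.

Call side $i$ *hidden* if $W_i\notin U^-$. Even then, $B_i=N_i|\delta^{N_i}$ is definable over $U^-$. Fix a parameter $p\in U^-$ which gives $P$, the $N_i$ that are not hidden, and definitions of the $B_i$. Fix $n\geq 2$ above the complexity of these definitions, and let
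$$C=\{\gamma\le\eta\mid p\in U|\gamma\preccurlyeq_nU^-\}.$$
This set is closed, and unbounded below $\eta$. Let $C^*$ be the set of $\gamma\in C$ of the form $\eta^{U'}$ for a block $U'\trianglelefteq U$.

We build padded correct trees on the sides. At stage $\alpha$, if one current model is a segment of all the others, let $K_\alpha$ be that model. Otherwise let $\xi$ be the least index at which two current models differ, and let $K_\alpha$ be their common passive segment of height $\xi$.

An extender $E$ on the sequence of $K_\alpha$ is *bad* if it is small, $\nu(E)$ is a cardinal of $K_\alpha$, and either $\mathrm{crit}(E)\notin C$ or $E$ induces an axiom false of $X$. We proceed as follows.

- If there is a bad extender, use the least one on all sides.
- If there is none, but there is a disagreement at $\xi$, use the extenders indexed at $\xi$.
- Otherwise stop.

We also stop at stage $\eta$. By Claim 3 below, all indices considered before then are below $\eta$.

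After an index has been used, it is inactive in all later models, and no bad extender appears below it. So the indices increase. The trees are small by the remark after Fact 2.3. For a limit stage $\lambda$, write $B^\lambda$ for the common part model at $\lambda$.

**Claim 1.** If there is no disagreement at stage $\alpha$, then $K_\alpha$ is the current model of a side whose main branch does not drop.

*Proof.* Otherwise $K_\alpha$ is unsound, so it is the current model on all sides, and all main branches drop. On each side, the last drop is to $R=\mathfrak C_\omega(K_\alpha)$. It goes back to a stage $\beta$ at which that side used an extender $F$ of $R$, with $\rho_\omega^R<\nu(F)$ and with $R$ a proper segment of the current model.

Since used indices remain inactive, $\beta$ is the same on all sides. So $\mathcal J(R)\trianglelefteq K_\beta$, and $F$ was chosen as a bad extender. But $\nu(F)$ is not a cardinal of $\mathcal J(R)$, a contradiction. ∎

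Call $B$ *critical* if it is a small initial segment of some $K_\alpha$, its height is at most $\eta$ and is a limit of $K_\alpha$-cardinals, it has no bad extenders, and it is not its own Q-structure.

**Claim 2.** If $B$ is critical of height $\gamma$, then $\gamma\in C^*$.

*Proof.* The measurables of $B$ are unbounded in $\gamma$ and belong to $C$, so $\gamma\in C$. The set $X\cap\gamma$ is generic over $\mathcal J(B)$. The extension contains $U|\gamma$ and has $\gamma$ regular. So $U|\gamma$ does not project to $\omega$. As $U|\gamma\models V=\mathrm{HC}$, the next segment of $U$ which projects to $\omega$ is a block whose $\omega_1$ is $\gamma$. ∎

Say that a hidden side $i$ is *overrun* at stage $\alpha$ if its main branch does not drop and, writing $j$ for the iteration map restricted to $B_i$, the ordinal $\sup j[\delta^{N_i}]$ is at most the index selected at $\alpha$. If we stop at $\alpha<\eta$, read $\mathrm{OR}^{K_\alpha}$ for this index, and at stage $\eta$ read $\eta$.

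Until the side is overrun, its tree can be regarded as a tree on $B_i$. The models of the latter tree at nondropping nodes are cardinal segments of the original ones, so this replacement does not affect the choice of extenders. If $B_i$ has height $\eta$, each bounded part of the tree is based on a proper cardinal segment of $B_i$.

**Claim 3.** Suppose stage $\alpha<\eta$ is reached. For each $\gamma\in C^*$ above $\alpha$, the trees through their $\alpha$th models are computed in $U|\gamma$, uniformly, with hidden sides replaced by the $B_i$. No hidden side is overrun at $\alpha$.

*Proof.* We argue by induction on $\alpha$, and first note a consequence of the definability assertion. For $\beta<\gamma\in C^*$, the $\beta$th model on the side $P$ lies in $U|\gamma$, so $\mathrm{OR}^{K_\beta}<\gamma$. By replacement in $U|\gamma$, the indices reach $\gamma$ exactly at stage $\gamma$, if that stage is reached. Then $B^\gamma$ is definable over $U|\gamma$. Together with Claim 2 and (2), this gives:

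> (3) A critical $B$ of height $\gamma$ is $B^\gamma$, and $Q(B)$ is absorbed by the block $U'\trianglelefteq U$ with $\eta^{U'}=\gamma$.

Successor steps are clearly computed in $U|\gamma$, which defines $C\cap\gamma$ correctly. At a limit stage $\lambda$, by (3), $Q(B^\lambda)$ is either $B^\lambda$ or absorbed by a block. So $U|\gamma$ finds it by P-construction, if $\lambda<\gamma$. We also have:

> (4) $Q(B^\lambda)$ is a proper segment of the current model on every side.

It is a segment by Fact 2.3. If it were a whole model, Claim 1 would make it the current model of a nondropping side. It is not of the form $\mathcal J(N)$ for a Q-mouse $N$, so it would be a nondropping iterate of $P$. Then it would be absorbed by a block $\trianglelefteq U$, whereas $P$ bounds $U$.

By (4) and Lemma 2.5, $U|\gamma$ contains the branches at $\lambda$ and identifies them.

Now suppose the hidden side $i$ is overrun at $\alpha$. Let $j$ be as above, let $\gamma'=\sup j[\delta^{N_i}]$, and let $B'=K_\alpha|\gamma'$. Choose $m$ with $\rho_{m+1}^{N_i}=\delta^{N_i}<\rho_m^{N_i}$. Regard the tree on $B_i$ as an $m$-maximal tree on $N_i$, with last model $N'$.

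Then $N'$ extends $B'$, has $\delta^{N'}=\gamma'$, is $\gamma'$-sound, and has $\rho_{m+1}^{N'}\le\gamma'$. Its factor map into the image of $N_i$ in the original tree shows that it is wellfounded and iterable above $\gamma'$. So $B'$ is critical, and by Fact 2.3 and (3), $N'\trianglelefteq Q(B')\in U$. Also $j\in U$. Hence
$$\mathrm{Hull}_{m+1}^{N'}\bigl(j[\delta^{N_i}]\cup\{\vec p^{\,N'}_{m+1}\}\bigr)$$
is an isomorphic copy of $N_i$ lying in $U$. Forcing over this copy with $X^{W_i}\in U$, transported by $j$, gives a copy of $W_i$ in $U$.

For some $l$, the $\Sigma_l$ theory of $W_i$ codes $W_i$. This real lies in $U$, hence in $U^-$, which satisfies $\mathrm{ZFC}^-$. So $W_i\in U^-$, contradicting that the side is hidden. ∎

Suppose the construction stops at a stage $\alpha<\eta$. By Claim 1, $K_\alpha$ is the model of a nondropping side. This is not the side $P$, by (3) and because $P$ bounds $U$. It is not a hidden side, by Claim 3. So $K_\alpha=\mathcal J(Q)$, where some $N_i\in U^-$ iterates onto $Q$. Applying (3) to $Q|\delta^Q$, we get (a).

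Suppose instead that stage $\eta$ is reached, and let $Q=Q(B^\eta)$. The proofs of (3) and (4) apply at $\eta$. In particular $Q$ is sound and $\rho_\omega^Q=\eta$.

**Claim 4.** $\mathrm{OR}^Q=\mathrm{OR}^U$.

*Proof.* Otherwise $Q\in U$, so by Lemma 2.5 the main branches are in $U$. No hidden side is overrun at $\eta$, by the last part of the proof of Claim 3, which needed only $Q(B'),j\in U$. So on every side, some ordinal below $\eta$ is sent to $\eta$ along the main branch.

As $\eta$ is regular in $U$, the structure $U^-$ expanded by the branches satisfies $\mathrm{ZFC}^-$. Take $\kappa<\eta$ such that the restriction of this structure to $U|\kappa$ is sufficiently elementary in it. We now have the usual configuration from the proof that comparison terminates. The ordinal $\kappa$ is in $C$ and on all main branches, and it is the critical point of each tail map. For $Y\subseteq\kappa$ in $B^\eta$, the images of $Y$ under the tail maps coincide.

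So the first extenders used after $\kappa$ on the main branches are compatible. By the initial segment condition they are one extender $E$, used at the same stage on all sides. Thus $E$ was bad. Since $\kappa\in C$, it induced an axiom false of $X$. That is, for some sequence $\langle\phi_\xi\mid\xi<\kappa\rangle$, the set $X$ satisfies no $\phi_\xi$, but it satisfies a member of $i_E(\vec\phi)\restriction\nu(E)$.

So $X$ satisfies a member of the image of $\vec\phi$ under the tail map. By elementarity it satisfies one with index below $\kappa$, which is a contradiction. ∎

Thus $Q[X]=U$, and the tree on $P$, with padding removed, witnesses that $Q$ is a ground of $U$. This is (b). The definability assertions follow from Claim 3, the definability of $Q$ over $U$, and Lemma 2.5. ∎

## 4 Ranks

**4.1 Definition.** If an iterable block $W$ has a ground, its *type* $\mathrm{tp}(W)$ is the least $|N|$ for $N$ a ground of $W$. A ground attaining this value is *minimal*. An $\omega$-mouse $M$ is *ranked* if every block $\trianglelefteq M$ has a ground.

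The *weight* $w(M)$ of a ranked $M$ is $\omega_1^{\,\mathrm{tp}(M)+1}$ (ordinal exponentiation) if $M$ is a block, and is $1$ otherwise. Define
$$\rho(M)=\sup\{\mathrm{rk}(\bar M)\mid\bar M\triangleleft M\text{ is an }\omega\text{-mouse}\},\qquad \mathrm{rk}(M)=\rho(M)+w(M).$$
We use $\rho(S)$ in the same way when $S$ is a union of ranked $\omega$-mice. ⊣

By Lemma 3.2, every $\omega$-mouse which $P$ bounds is ranked. A countable sum of ordinals below a weight is below that weight. Each rank is a successor or has cofinality $\omega_1$. From now on, barred letters range over $\omega$-mice.

**4.2 Lemma.** *Let $M,M'$ be ranked, possibly over different reals. Call $\bar M\trianglelefteq M$ old if $\mathrm{rk}(\bar M)\le\mathrm{rk}(\bar M')$ for some $\bar M'\triangleleft M'$. Suppose $M$ is not old. Then $\mathrm{rk}(M)\le\mathrm{rk}(M')$ iff $w(M)\le w(M')$ and every $\bar M\triangleleft M$ which is not old has $w(\bar M)<w(M')$. In that case, the ranks are equal iff $w(M)=w(M')$.*

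*Proof.* By the remark on cofinalities, $\bar M$ is old iff $\mathrm{rk}(\bar M)\le\rho(M')$. Let $M_1\trianglelefteq M$ be the first segment which is not old. Then
$$\rho(M_1)\le\rho(M')<\rho(M_1)+w(M_1),$$
so $\mathrm{rk}(M_1)=\rho(M')+w(M_1)$. Hence $\mathrm{rk}(M)$ is $\rho(M')$ plus the sum of the weights from $M_1$ through $M$. The lemma follows. ∎

So the order of ranks is determined from the order of weights by an absolute recursion.

**4.3 Definition.** Fix reals $z_0,z_1\le_Tu$, and let $U$ be a ranked $\omega$-mouse over $u$. Then $\mathscr D(U)$ consists of:

- the ranked $\omega$-mice $M$ over $z_0$ or $z_1$ with $\mathrm{rk}(M)\le\mathrm{rk}(U)$, together with the order of their ranks;
- the minimal grounds of the blocks among them;
- the order of the ordinals $\|N,\alpha\|$ for these grounds $N$.

Mice are represented by their theories, and grounds and their ordinals by definitions. ⊣

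**4.4 Theorem.** *Let $S$ be a union of $\omega$-mice over $u$, with no largest one, and suppose $P$ bounds $S$. Then $\mathscr D(U)\in S$ for each $\omega$-mouse $U\triangleleft S$. The map $U\mapsto\mathscr D(U)$ is $\Sigma_1$ over $S$, uniformly in $z_0,z_1$ and a code for $P$.*

*Proof.* We show how to obtain $\mathscr D(U)$ from $U$ and the sequence of earlier values, by a uniform procedure which takes finitely many levels of $S$. The theorem then follows by the usual $\Sigma_1$ recursion. At limits, the sequence of earlier values is definable over $U$, or over $U^-$ if $U$ is a block, by the inductive hypothesis.

Call a mouse *old* if it is listed in an earlier $\mathscr D(\bar U)$, and *new* if it is listed in $\mathscr D(U)$ but is not old. Lemma 4.2, with $M'=U$, describes the new mice. Their ranks exceed all old ranks.

A *certificate* for a block $W$, not assumed iterable, is an elementary embedding of a ground of $W$ into a premouse absorbed by a block of $S$. A block with a certificate is iterable above $\eta^W$, by Fact 2.6. We maintain inductively that each block listed in $\mathscr D(U)$ has a certificate coded in $\mathcal J_\omega(U)$.

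**Case 1.** $U$ is not a block.

Then $w(U)=1$. Over each $z_i$, the only candidate for a new mouse is the first $\omega$-mouse which is not old. It is new iff it is not a block, and then its rank is $\mathrm{rk}(U)$.

If there are no old mice, the new one is the base level. If there is a largest old $\bar M$, it is $\mathcal J(\bar M)$. Otherwise it is the union $K$ of the old mice, provided that $K$ is an $\omega$-premouse, and there is no new mouse if $K$ is not. The relevant theory is computed by finitely many $\omega$-jumps from an enumeration of the old theories, and it decides whether $K$ is an $\omega$-premouse.

**Case 2.** $U$ is a block.

Fix $z\in\{z_0,z_1\}$. Call an $\omega$-premouse $M\in U^-$ over $z$ *certified* if every block $\trianglelefteq M$ has a certificate in $U^-$. By (1), certified premice are ranked $\omega$-mice. By induction, the old mice are certified. The union $K$ of the certified mice is definable over $U^-$.

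Let $W$ be the least $\omega$-mouse over $z$ which is not certified, if there is one. The certified mice are closed under $\mathcal J$. Also $W\ne K$. For if $K$ were an $\omega$-premouse, its height would be below $\eta^U$, which is regular in $U$, and so $K$ would be certified. Therefore $W$ is a block and $W^-=K$.

**Claim.** If $W$ is ranked, then $\mathrm{tp}(W)\ge\mathrm{tp}(U)$. If equality holds, then the theory of $W$ and a code for a certificate are in $U^+$.

*Proof.* Apply Lemma 3.2 with $N_0=N_1=N$, a minimal ground of $W$. Alternative (a) would make $W$ certified. So $Q$ is a ground of $U$, and
$$\mathrm{tp}(U)\le|Q|\le|N|=\mathrm{tp}(W).$$
If equality holds, then $N$ iterates onto $Q$. Let $j$ be the iteration map restricted to $\delta^N$. As $N$ is sound and projects to $\delta^N$, it is isomorphic to the definable hull of $\mathrm{rg}(j)$ in $Q$. Both $Q$ and $j$ are definable over $U$. So $U^+$ contains this copy of $N$, a copy of $W=N[X^W]$, and their theories. ∎

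Since $W$ is not old, the Claim and Lemma 4.2 show that no proper extension of $W$ is new, and that $W$ is new only if $\mathrm{tp}(W)=\mathrm{tp}(U)$. In that case $U^+$ recognizes $W$ as the unique block with $W^-=K$ which has a certificate.

Call the certified mice *available*, and also $W$ if its theory and a certificate are coded in $U^+$. The available mice are uniformly identified over $U^+$, and they include all old and new mice.

Let $N,N'$ be grounds of available blocks or of $U$. Write $N\preceq N'$ if, in the output of Lemma 3.2 for this pair, $N$ iterates onto $Q$. By Lemma 2.4, this holds iff the iteration map on $\delta^N$ exists and extends to an elementary map $N\to Q$. So $\preceq$, and the corresponding maps, are definable over $U^+$. We claim that
$$|N|\le\min(|N'|,\mathrm{tp}(U))\ \Longrightarrow\ N\preceq N'\ \Longrightarrow\ |N|\le|N'|.\tag{5}$$
The second implication is Lemma 2.4(3). For the first, we always have $|Q|\le|N|$. Alternative (a) gives $|Q|=\min(|N|,|N'|)$, and alternative (b) gives $|Q|\ge\mathrm{tp}(U)$. Either way $|Q|=|N|$.

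By (5), an available block $V$ has $\mathrm{tp}(V)\le\mathrm{tp}(U)$ iff it has a ground $N$ with $N\preceq N'$ for all grounds $N'$ of $V$ and of $U$. These $N$ are then exactly its minimal grounds. The minimal grounds of $U$ are identified in the same way, and (5) then decides whether $\mathrm{tp}(V)=\mathrm{tp}(U)$. So by Lemma 4.2, we can define over $U^+$ the new mice and their minimal grounds.

Let $N$ be a minimal ground of a new block, and $N'$ a minimal ground of an old or new block. As $|N|\le\mathrm{tp}(U)$, (5) determines the order of $|N|$ and $|N'|$. If they are equal, both grounds iterate onto $Q$, and the two maps determine the order of $\|N,\alpha\|$ and $\|N',\alpha'\|$.

It remains to order the new ranks. The new mice of weight $w(U)$ have rank $\mathrm{rk}(U)$. The others have smaller rank and lie in $U^-$. For a minimal ground $N$ of one of these we have $|N|<\mathrm{tp}(U)$, so every application of Lemma 3.2 involving $N$ ends with alternative (a). Hence, for two such mice, the order of the weights of their segments is definable over $U^-$, and so belongs to $U^-$. The recursion of Lemma 4.2 can then be carried out in $U^-$. ∎

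## 5 The scale

Assume the hypotheses of Theorem 1.2.

### 5.1 The choice of cone

**5.1 Lemma.** *There are a real $r_0$, an index $e$, a $\Sigma_1$ sentence $\theta$, and a map $y\mapsto z(y)$ recursive in $r_0$, such that $r_0$ computes a code for $P$, and the following hold for all $y\ge_Tr_0$ and $z=z(y)$.*

1. *$y=\{e\}^z$, and so $y\equiv_Tz$.*
2. *For all $u\ge_Tz$, $P$ bounds $\mathscr M(u)$ and $\rho(\mathscr M(z))\le\rho(\mathscr M(u))$.*
3. *For each $\Sigma_1$ sentence $\psi$, $\mathscr M(z)\models\psi$ iff some ranked $\omega$-mouse over $z$ satisfies $\psi\wedge\neg\theta$.*

*Proof.* Fix a cone of reals which compute a code for $P$ and on which $P$ bounds $\mathscr M$. Let $Z$ be the set of $z$ in this cone satisfying (2). Above any real we can choose $z$ minimizing $\rho(\mathscr M(z))$, so $Z$ is Turing cofinal.

Each $z\in Z$ satisfies (3) for some $\theta$. Indeed, take the least ranked $\omega$-mouse over $z$ which satisfies a $\Sigma_1$ sentence false in $\mathscr M(z)$, and let $\theta$ be such a sentence. If there is no such mouse, let $\theta$ be a contradiction. Let $Z_\theta$ be the set of $z\in Z$ for which $\theta$ works.

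The sequence of sets $Z_\theta$ lies in $L(\Sigma,\mathscr M,\mathbb R)$. For an $\omega$-premouse is a ranked $\omega$-mouse iff each of its blocks has a ground which is a segment of a $\Sigma$-iterate of $P$. Moreover, $\Sigma$ computes the comparisons of such grounds, and hence the order of ranks.

Consider the game in which I plays $(e,\theta)$ and then a real $z$, while II plays a real $y$. Player I wins iff $z\in Z_\theta$ and $y=\{e\}^z$. Given a strategy $\tau$ for II, choose $\theta$ and $z\in Z_\theta$ with $\tau\le_Tz$. The recursion theorem gives an $e$ such that $\{e\}^z$ is the response of $\tau$ to $(e,\theta,z)$. So $\tau$ is not winning, and I has a winning strategy. Let $r_0$ compute this strategy and a code for $P$. Let $(e,\theta)$ be its first move, and $z(y)$ its response to $y$. ∎

This is our only use of determinacy.

### 5.2 The norms

Fix $r\ge_Tr_0$ and $A\in\Gamma^r_{\mathscr M}$. Write $z_x=z(r\oplus x)$. By Turing invariance and Lemma 5.1(1), there is a $\Sigma_1$ sentence $\psi$ with
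$$x\in A\iff\mathscr M(z_x)\models\psi.$$

A *witness for $x$* is a ranked $\omega$-mouse $\mathcal J(\mathcal J(R))$ over $z_x$, where $R$ is its least segment which projects to $\omega$ and satisfies $\psi\wedge\neg\theta$. By Lemma 5.1(3), $x\in A$ iff $x$ has a witness. The witness is unique, and we denote it by $M_x$. We have $M_x\triangleleft\mathscr M(z_x)$, so Lemma 5.1(2) gives:

> (6) If $x\in A$ and $u\ge_Tr\oplus x$, then $\mathrm{rk}(M_x)\le\mathrm{rk}(U)$ for some $\omega$-mouse $U\triangleleft\mathscr M(u)$.

A *term* $\tau$ is a formula in one free variable. We write $\tau^M$ for the least element of $M$ satisfying it, or $\emptyset$ if there is none.

**5.2 Definition.** For $x\in A$ and $M=M_x$, let $\ell_x$ be the sequence with the following entries.

- (N0) $\mathrm{rk}(M)$.
- (N1) The truth value in $M$ of each sentence, and the value of each $\tau^M$ which is an integer.
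- (N2) For each $\tau$ such that $\tau^M\triangleleft M$ is an $\omega$-mouse, $\mathrm{rk}(\tau^M)$.
- (N3) For each $\tau$ such that $\tau^M\triangleleft M$ is a block:
  - (i) $\mathrm{tp}(\tau^M)$;
  - (ii) the least Gödel number of a term $\chi$ such that $\chi^M$ is a minimal ground of $\tau^M$;
  - (iii) for this $\chi$, and each term $\sigma$ naming an ordinal of $\tau^M$, the ordinal $\|\chi^M,\sigma^M\|$.

Entries which do not apply are $0$. We fix a recursive arrangement in order type $\omega$ in which (N0) comes first and, for each $\tau$, (i) precedes (ii) and (ii) precedes the entries (iii). Let $\varphi_n(x)$ be the rank of $\ell_x\restriction(n+1)$ in the lexicographic order. ⊣

### 5.3 The limit model and lower semicontinuity

**5.3 Lemma.** *The sequence $\langle\varphi_n\rangle$ is a scale on $A$.*

*Proof.* Let $x_m\to x$ with each norm eventually constant. Write $M_m=M_{x_m}$, and let $\ell$ be the entrywise limit of the $\ell_{x_m}$. By (N1), the theories of the $M_m$ converge. Let $M$ be the pointwise definable model of the limit theory. By (N1) again, $M$ is an $\omega$-model. Its base real is $z_x$, because $x\mapsto z_x$ is continuous.

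Suppose that $M$ regards $W=\tau^M$ as a block. Let $\chi$ be the eventual value of the corresponding entry (ii). Put $N=\chi^M$ and $N_m=\chi^{M_m}$. Then $M$ regards $N$ as a ground of $W$.

For large $m$, the $N_m$ are Q-mice with a common value of $|N_m|$. By Lemma 2.4 there are iteration maps $j_m:N_m\to N^*$ onto a common Q-mouse $N^*$. For each term $\sigma$ naming an ordinal of $N$, the entry (iii) shows that $j_m(\sigma^{M_m})$ is eventually constant. The assignment
$$\sigma^M\mapsto\lim_m j_m(\sigma^{M_m})$$
preserves formulas from $N$ to $N^*$, because any sentence true in $M$ is true in almost all $M_m$. Every element of $N$ is definable from ordinals, so the assignment extends to an elementary embedding $N\to N^*$.

Thus $N$ is wellfounded, and so is $W$, which has the same ordinals. By Lemma 2.4, $N$ is a Q-mouse and
$$|N|\le\lim_m|N_m|,\qquad \|N,\sigma^M\|\le\lim_m\|N_m,\sigma^{M_m}\|.\tag{7}$$
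By Fact 2.6, $W$ is iterable above $\eta^W$.

The segments which $M$ regards as $\omega$-premice are wellordered, by (N2). Each of them is a block, the base level, $\mathcal J$ of an earlier one, or the union of the earlier ones. As $M$ is an $\omega$-model, induction shows that they are all wellfounded, and hence so is $M$. By (1), $M$ is an $\omega$-mouse, and we have seen that its blocks have grounds. So $M$ is a witness for $x$. That is, $x\in A$ and $M=M_x$.

By (7), each entry (i) of $\ell_x$ is at most the corresponding entry of $\ell$. We prove the same for ranks, by induction on $\bar M\trianglelefteq M$. Let $\bar M_m\trianglelefteq M_m$ have the same definition as $\bar M$. After discarding finitely many $m$, we may assume that $\mathrm{rk}(\bar M_m)=\xi$ and $w(\bar M_m)=v$ are constant. Put $\zeta=\sup_m\rho(\bar M_m)$. As $\xi$ is a successor or has cofinality $\omega_1$, we have $\zeta<\xi$, and so $\zeta+v=\xi$. By induction $\rho(\bar M)\le\zeta$, and we know that $w(\bar M)\le v$. Hence $\mathrm{rk}(\bar M)\le\xi$.

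Finally, suppose $\ell_x\ne\ell$, and consider the first entry at which they differ. It is not of the form (N1). If it is a rank or a type, we have just shown that $\ell_x$ is smaller there. If it is of the form (ii), then the types agree, so by (7) the ground $\chi^M$ is minimal, and again $\ell_x$ is smaller. If it is of the form (iii), then the terms $\chi$ agree, and (7) applies.

So $\ell_x\le_{\mathrm{lex}}\ell$, which is lower semicontinuity for all the $\varphi_n$. ∎

### 5.4 Definability

*Proof of Theorem 1.2.* Given $(n,x,y)$, let $u=r\oplus(n,x,y)$, and form the sets $\mathscr D(U)$ for the reals $z_x,z_y$. We claim that $x\le^*_ny$ iff there is an $\omega$-mouse $U\triangleleft\mathscr M(u)$ such that $\mathscr D(U)$ lists a witness for $x$, and either

- it lists no witness for $y$, or
- it lists one, and $\ell_x\restriction(n+1)\le_{\mathrm{lex}}\ell_y\restriction(n+1)$.

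If $x\in A$, then some $\mathscr D(U)$ lists $M_x$, by (6). If such a $\mathscr D(U)$ lists no witness for $y$, then either $y\notin A$ or $\mathrm{rk}(M_y)>\mathrm{rk}(U)\ge\mathrm{rk}(M_x)$, and in both cases $x<_n^*y$. The claim follows. The same description, with $<_{\mathrm{lex}}$, gives $<^*_n$.

When both witnesses are listed, the lexicographic comparison is read off from $\mathscr D(U)$. So by Theorem 4.4 both relations are in $\Gamma^r_{\mathscr M}$. With Lemma 5.3, this gives the scale property.

Now let $f$ be recursive. By (6), $f(x)\in A$ iff, for some $U\triangleleft\mathscr M(r\oplus x)$, the set $\mathscr D(U)$ formed for $z_{f(x)}$ lists a witness for $f(x)$. So $f^{-1}(A)\in\Gamma^r_{\mathscr M}$. ∎

*Proof of Corollary 1.3.* Take $P=M_\omega^\#$. A generic extension of a nondropping iterate of $P$ at its least Woodin cardinal is not $\omega$-small, so $P$ bounds $\mathscr M$. With a proper class of Woodin cardinals, $\Sigma$ is universally Baire, and therefore the sets of reals in $L(\Sigma,\mathbb R)$ are determined (see [14]). ∎

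## 6 Optimality

*Proof of Theorem 1.4(1).* Let $\omega_1^x$ and $\omega_2^x$ be the first two $x$-admissible ordinals above $\omega$, and put
$$A=\{x\mid\omega_1^x>\omega_1^L\}.$$
Let $\mathscr M(x)$ be $L_{\omega_2^x}[x]$ for $x\in A$, and $L_{\omega_1^x}[x]$ otherwise. This is a mouse operator with admissible values. We have $A\in\Gamma_{\mathscr M}$, since $x\in A$ iff $\mathscr M(x)$ has an admissible proper segment above $\omega$.

For closure under recursive substitution, let $x\le_Tu$. Then $x\in A$ iff $u\in A$ and $L_{\omega_1^u}$ has an uncountable cardinal below $\omega_1^x$. This is uniformly $\Sigma_1$ over $\mathscr M(u)$. Also, $\mathscr M(x)\models\psi$ iff some level $L_\alpha[x]\in\mathscr M(u)$ satisfies $\psi$, where either there is no $x$-admissible in $(\omega,\alpha]$, or there is exactly one and $x\in A$. This too is uniformly $\Sigma_1$ over $\mathscr M(u)$.

Suppose $A$ has a $\Gamma_{\mathscr M}$-scale. We use a homogeneity argument of Martin's, which is also used in [8]. Let $G$ be $\mathrm{Col}(\omega,\omega_1^L)$-generic over $L$. Then $A\cap L[G]\ne\emptyset$, and the restriction of $\mathscr M$ to $L[G]$ is definable there without parameters. So the tree of the restricted scale, as computed in $L[G]$, belongs to $L$.

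This tree is illfounded, so it has a branch in $L$. By the limit property of the scale, some real of $L$ is in $A$. But $\omega_1^x<\omega_1^L$ for every $x\in L$, a contradiction. ∎

*Proof of Theorem 1.4(2).* For a set $D$ of Turing degrees, let $\mathscr M(x)$ be $\mathcal J_{\omega+\omega}(x)$ if the degree of $x$ is in $D$, and $\mathcal J_\omega(x)$ otherwise. For each $r$, the set $A_r=\{x\mid\deg(r\oplus x)\in D\}$ is in $\Gamma^r_{\mathscr M}$.

Given $r$ and a $\Sigma_1$ sentence $\psi$, let $R_0(x,y)$ and $R_1(x,y)$ say that $\psi$ holds in $\mathcal J_\omega(r\oplus(x,y))$ and in $\mathcal J_{\omega+\omega}(r\oplus(x,y))$ respectively. Put
$$T(x,y)\iff\exists i<2\,\bigl[R_i(x,y)\wedge\neg R_i(y,x)\bigr].$$
Since $R_0\subseteq R_1$, the relation $T$ is asymmetric. It does not depend on $D$. If $\psi$ defines the relation $\le^*$ of a norm on $A_r$, then $T(x,y)$ holds for all $x\in A_r$ and $y\notin A_r$.

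Build $D$ by a recursion of length $2^{\aleph_0}$ through the pairs $(r,\psi)$. At each step choose $x,y$ such that $r\oplus x$ and $r\oplus y$ have distinct degrees which are not yet decided. By asymmetry we may assume $\neg T(x,y)$. Put the first degree into $D$ and keep the second out. Then no $A_r$ has a $\Gamma^r_{\mathscr M}$-norm. ∎
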